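# Isomonodromic deformations are flat and symplectic: a proof by the residue theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boalch proved that the Jimbo–Miwa–Ueno equations form a flat symplectic connection on a bundle of symplectic manifolds. We give a short, elementary proof in the same generality: any rank, any pole orders, framings, and variable exponents of formal monodromy. One residue computation shows that the equations are the kernel of an exact two-form. This gives flatness and symplecticity together.

## 1. Previous proofs and what is new

Jimbo, Miwa and Ueno [JMU] found the equations for monodromy-preserving deformations of generic meromorphic connections on $\mathbb P^1$ and proved their integrability. The symplectic nature of the simple-pole case was explained by Iwasaki [I] and Hitchin [H].

The general result is Boalch's [B1, Theorem 7.1]. His proof uses Stokes data, smooth singular connections, theorems of Borel and Malgrange, and an Atiyah–Bott form on a Fréchet manifold. Local triviality of the bundle comes from Vergne's theorem on coadjoint orbits of nilpotent groups.

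Several other approaches are known.

* Woodhouse [W], Krichever [K] and Boalch [B2] express the symplectic form in monodromy data. Krichever also derives the Hamiltonian property, for fixed exponents, from a residue formula in formal solutions.
* Bremer and Sage [BS] obtain integrable isomonodromy equations for more general formal types.
* Yamakawa [Y1, Y2] and Bertola, Harnad and Hurtubise [BHH] give Hamiltonian descriptions. Yamakawa encodes the connection in a fundamental two-form on the total space. (For his two papers I rely on the accounts in [BHH, MOA].)
* The shortest invariance argument I know is that of Its, Lisovyy and Prokhorov [ILP, §4], building on Malgrange and Bertola. They introduce the one-form $\theta$ used below and show that $d\theta$ does not depend on the times. They work in the coordinates (times, monodromy data), so the existence and flatness of the connection are inputs, taken from [JMU]. To obtain Boalch's theorem one must also identify the form and trivialise the bundle.

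**What is new** is the proof, not the theorem. We prove $\iota_u d\theta=0$ for a single tangent vector $u$ satisfying the deformation equations, before knowing that any isomonodromic family exists. The computation is three lines, display (8) below, and treats the motion of poles and of irregular types alike. Flatness then becomes a consequence rather than an input.

The proof of Boalch's theorem therefore needs no Stokes data, asymptotic analysis, Hamiltonians or separate integrability calculation. The only results quoted are the residue theorem, Cartan's formula, the Frobenius theorem, and symplectic reduction by a free proper action.

Three ideas are borrowed: the form $\theta$ [ILP], the description of a connection by a closed two-form [I, Y2], and triangular coordinates on coadjoint orbits (Hiroe and Yamakawa [HY, §3.2]). Everything we need about them is proved here.

## 2. Definitions and statement

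Let $G=GL_n(\mathbb C)$ and fix pole orders $k_1,\dots,k_m\ge1$. We drop the index $i$ when working at one pole.

### The base

A point $t$ of the parameter manifold $\widetilde X$ consists of:

* distinct points $a_1,\dots,a_m\in\mathbb P^1$;
* the $k_i$-jet of a coordinate $w_i$ vanishing at $a_i$;
* diagonal matrices $Q_i=\sum_{j=1}^{k_i-1}Q_{ij}w_i^{-j}$, where $Q_{i,k_i-1}$ has distinct eigenvalues if $k_i\ge2$.

Forgetting the jets, and keeping only the principal parts of the $Q_i$, gives a manifold $X$. The parameter space of [JMU] is the submanifold of $\widetilde X$ where $a_1=\infty$, $w_1=1/\zeta$ and $w_i=\zeta-a_i$ for $i>1$, with $\zeta$ a fixed coordinate.

All assertions below are local on the base. So choose an affine coordinate $z$ in which every $a_i$ is finite, and write $x_i=z-a_i$ and ${}'=\partial/\partial z$. Represent the jets by coordinates $w_i=x_ie^{f_i}$ depending holomorphically on them.

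Call a formal Laurent series *regular* if it is a power series, and *polar* if it is a finite sum $\sum_{j\ge1}c_jw^{-j}w'$. Every Laurent series is uniquely the sum of a regular one and a polar one.

### Framed connections

Let $P$ be the manifold of tuples consisting of the $a_i$, the jets, framings $g_i\in G$, and a matrix
$$A=\sum_i A_i,\qquad A_i=\sum_{j=1}^{k_i}A_{ij}x_i^{-j}.$$
We require each $g_i^{-1}A_{ik_i}g_i$ to be diagonal with distinct eigenvalues, and distinct modulo $\mathbb Z$ if $k_i=1$.

The connection $d-A\,dz$ is nonsingular at $z=\infty$ exactly when $\mu:=\sum_iA_{i1}$ vanishes. Put
$$Z=\{\mu=0\}\subset P,\qquad M=Z/G,$$
where $h\in G$ acts by $A\mapsto hAh^{-1}$ and $g_i\mapsto hg_i$. Step 1 below shows that $Z$ and $M$ are manifolds.

The following lemma is classical.

**Lemma 1.** *(a) At each pole there are a unique regular $F$ with $F(a)=g$ and a unique diagonal polar $B$ such that*
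$$A=FBF^{-1}+F'F^{-1}.\tag{1}$$
*Their coefficients are holomorphic on $P$.*

*(b) Put $D\eta=\eta'-[B,\eta]$. If $\eta=O(x)$ and $D\eta$ is diagonal and polar, then $\eta=0$.*

*Proof.* (a) After conjugating by $g$, the leading coefficient of $A$ is a diagonal matrix $C$. The gauge transformation $1+\xi x^j$, $j\ge1$, changes the coefficient of $x^{j-k}$ by $[C,\xi]$ if $k\ge2$, and by $[C,\xi]-j\xi$ if $k=1$. It leaves the earlier coefficients alone. These operators are invertible on off-diagonal matrices, so we can make $A$ diagonal term by term. A diagonal gauge transformation then removes the regular part. Each step is holomorphic on $P$.

If $(\tilde F,\tilde B)$ is a second solution, then $E=F^{-1}\tilde F=1+O(x)$ satisfies
$$E_{\alpha\beta}'=(B_{\alpha\alpha}-\tilde B_{\beta\beta})E_{\alpha\beta}.$$
The logarithmic derivative of a nonzero Laurent series has at most a simple pole, with integer residue. Since $B$ and $\tilde B$ both have leading coefficient $C$, this forces $E_{\alpha\beta}=0$ for $\alpha\ne\beta$. Also $E_{\alpha\alpha}'/E_{\alpha\alpha}$ is both regular and polar, hence zero. So $E=1$.

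(b) The off-diagonal entries of $\eta$ vanish by the same argument. Each $\eta_{\alpha\alpha}'$ is both regular and polar, so $\eta_{\alpha\alpha}=0$. ∎

Write $B=(Q+\Lambda\log w)'$, with $Q$ as above and $\Lambda$ diagonal and independent of $z$. This defines a projection $P\to\widetilde X$, the exponents of formal monodromy $\Lambda_i$, and the formal solutions
$$\Psi=Fe^Qw^\Lambda .$$
The fibres $M_t$ are Boalch's extended moduli spaces $\widetilde{\mathcal M}^*(\mathbf a)$; his framings are our $g_i^{-1}$.

Another representative of the jet changes $Q+\Lambda\log w$ by $O(x)$. This is absorbed into $F$ without changing $g$, so $\Psi$ does not depend on the representative.

### The symplectic form on the fibres

For a tangent vector $v$ to $P$, let $\delta_v$ denote the derivative along $v$ **at fixed $z$**. Thus $\delta_vx=-\delta_va$, and $\delta_v$ preserves regular series. Put $\sigma_v=F^{-1}\delta_vF$, which is regular.

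For tuples of matrix Laurent series, one at each pole, put
$$\langle U,W\rangle=\sum_i\operatorname{res}_{a_i}\operatorname{tr}(U_iW_i)\,dz .$$
Define a holomorphic one-form on $P$ by
$$\theta(v)=\langle A,\delta_vF\,F^{-1}\rangle=\langle B,\sigma_v\rangle.$$
The two expressions agree because $F^{-1}AF-B$ is regular.

We recall Boalch's definition of the symplectic form [B1, §2]. The fibre $P_t$ is a product of *extended orbits*, the $i$th of which consists of the pairs $(g_i,A_i)$. Let $G_k=GL_n(\mathbb C[x]/x^k)$. Give $T^*G_k=\{(h,A_i)\}$ the form $d\operatorname{res}\operatorname{tr}(A_ih^{-1}dh)$.

* For $k=1$, the extended orbit is a submanifold of $T^*G$, with $h=g^{-1}$.
* For $k\ge2$, let $O$ be the coadjoint orbit through $Q'$ of the group $\{h\in G_k:h(a)=1\}$. The extended orbit is the symplectic quotient of $T^*G_k\times O$ by this group. The zero level consists of the $(h,A_i,\Xi)$ with $hA_ih^{-1}=\Xi+O(x^{-1})$, and the quotient map sends this triple to $(h(a)^{-1},A_i)$.

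Then $M_t$ is the symplectic quotient $P_t/\!/G$.

By (1), the triple $(F^{-1},A_i,Q')$ is a lift of $(g,A_i)$ to the zero level, and its last component is constant on $P_t$. Substituting $h=F^{-1}$ shows, for every $k$, that **Boalch's form on $P_t$ is the restriction of $-d\theta$**. In particular it does not depend on the choice of $z$.

### The deformation equations

Put $\nabla U=U'-[A,U]$ and
$$q_v=\delta_vQ+\Lambda\,\delta_vw/w.$$
At a given point of $P$, the diagonal series $q_v$ depends only on the image of $v$ in the base. From (1) and the formula for $B$ we get
$$F^{-1}(\nabla U)F=D(F^{-1}UF),\qquad F^{-1}(\delta_vA)F=\delta_vB+D\sigma_v,\tag{2}$$
$$\delta_vB=Dq_v+(\delta_v\Lambda)\,w'/w.\tag{3}$$

Call a tangent vector $u$ to $Z$ *horizontal* if there is a rational matrix function $\Omega$ on $\mathbb P^1$, with poles only at the $a_i$, such that
$$\delta_uA=\nabla\Omega,\tag{J1}$$
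$$F^{-1}\Omega F=\sigma_u+q_u+O(x)\quad\text{at each pole.}\tag{J2}$$

These are the Jimbo–Miwa–Ueno equations. The negative powers in (J2) say that $\Omega$ has the same principal parts as the $Fq_uF^{-1}$. The constant terms are the equations for the framings. On the parameter space of [JMU] one uses the coordinate $\zeta$ and normalises $g_1=1$. The constant term at $a_1$ then fixes the additive constant in $\Omega$. At the other poles, with $F=g+F_1w+\cdots$, it reads
$$\delta_ug=F_1\,\delta_ua+(\Omega-Fq_uF^{-1})(a)\,g .$$

**Lemma 2.** *Equations (J1) and (J2) together are equivalent to*
$$\delta_u\Lambda=0,\qquad F^{-1}\Omega F=\sigma_u+q_u\qquad\text{at each pole.}\tag{4}$$

*Proof.* Put $\eta=F^{-1}\Omega F-\sigma_u-q_u$. Then (J2) says $\eta=O(x)$. By (2) and (3), (J1) says $D\eta=(\delta_u\Lambda)w'/w$. Apply Lemma 1(b). ∎

Condition (4) says that $\delta_u\Lambda_i=0$ and $\delta_u\Psi_i=\Omega\Psi_i$ for all $i$. So horizontality is independent of our choices. It is a $G$-invariant linear condition, and vectors tangent to the $G$-orbits satisfy it with $\Omega$ constant. It therefore defines subspaces $H\subset TM$.

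**Theorem.**

*(a) $M\to\widetilde X$ is a locally trivial bundle of holomorphic symplectic manifolds. So is the corresponding bundle over $X$.*

*(b) $H$ is a holomorphic Ehresmann connection, that is, a subbundle of $TM$ complementary to the fibres.*

*(c) $H$ is flat, and its local parallel transport maps are symplectic.*

*(d) A holomorphic curve in $M$ is horizontal if and only if its monodromy data are locally constant.*

Parts (a)–(c) are Theorem 7.1 of [B1], in the precise form of Proposition 7.1 and Theorem 7.3 there. Part (d), due to [JMU], shows that $H$ is the connection that Boalch defines through monodromy. It is not used in the proof of (a)–(c).

## 3. Proof of (a)–(c)

### Step 0. We may assume $w_i=x_i$

Let $Q^\circ$ be the principal part of $Q$ in the coordinate $x$. Then
$$Q+\Lambda\log w=Q^\circ+\Lambda\log x+\gamma,\qquad \gamma=(Q-Q^\circ)+f\Lambda,$$
and $\gamma$ is regular and diagonal. Replace $(w,Q,F,g)$ by $(x,Q^\circ,Fe^\gamma,ge^{\gamma(a)})$ at each pole. This identifies $P$ with a pullback of the part of $P$ where $w_i=x_i$.

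The identification commutes with $G$ and preserves $A$, $\Lambda$ and $\Psi$. By Lemma 2 it preserves horizontality. On a fibre it changes $\theta$ by
$$\langle B,f\,d\Lambda\rangle=\sum_i\operatorname{tr}\Big(\big(\operatorname{res}(f_iQ_i')+f_i(a_i)\Lambda_i\big)\,d\Lambda_i\Big).$$
This form is closed, since $f_i$ and $Q_i$ are fixed on a fibre. So the symplectic forms are preserved too.

Properties (a)–(c) pass to pullbacks. We therefore assume from now on that $w_i=x_i$, and identify the base with the open set $X^\circ\subset X$ where all $a_i$ are finite.

"Polar" now means "a polynomial in $1/x$ without constant term". The derivatives $\delta_v$ preserve polar series, so they commute with taking principal parts. In particular $q_v$ and $\delta_vB$ are polar.

### Step 1. The bundle is symplectically trivial over $X^\circ$

Write $R=\operatorname{res}_aA$.

*Simple poles.* Here $R=g\Lambda g^{-1}$, and we use the coordinates $(g,\Lambda)$. On a fibre the pole contributes $\operatorname{tr}(\Lambda\rho)$ to $\theta$, where $\rho=g^{-1}dg$. The differential of this form is
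$$\operatorname{tr}(d\Lambda\wedge\rho)-\sum_{\alpha<\beta}(\Lambda_{\alpha\alpha}-\Lambda_{\beta\beta})\,\rho_{\alpha\beta}\wedge\rho_{\beta\alpha},$$
which is nondegenerate and independent of $t$.

*Poles of order $k\ge2$.* Let $N$ be the group of lower unitriangular matrices $1+\sum_{j=1}^{k-2}L_jx^j$ modulo $x^{k-1}$. Under the residue pairing, the dual of its Lie algebra consists of the strictly upper triangular matrices $\sum_{j=1}^{k-2}Y_jx^{j-k}$.

Since $g^{-1}F=1+O(x)$, Gaussian elimination gives $F=gLV$. Here $L$ is lower unitriangular, $V$ is upper triangular, and both are $1+O(x)$. Then $VBV^{-1}=B+Y$, where $Y=O(x^{1-k})$ is strictly upper triangular. The principal part of (1) gives
$$g^{-1}A_ig=L(Q'+Y)L^{-1}+O(x^{-1}).\tag{5}$$
Only the truncation of $(L,Y)$ to a point of $T^*N$ enters this equation.

Write $Q'=\sum_{j=0}^{k-2}C_jx^{j-k}$. The leading coefficient on the right of (5) is $C_0$. For $1\le j\le k-2$, the coefficient of $x^{j-k}$ is
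$$[L_j,C_0]+C_j+Y_j+(\text{terms with smaller indices}).$$
The three displayed terms are strictly lower triangular, diagonal and strictly upper triangular, and $C_0$ has distinct eigenvalues. So (5) determines $Q$ and the truncated $(L,Y)$ uniquely and holomorphically from $(g,A_i)$. Conversely, arbitrary values of these, together with $g$ and $R$, determine $A_i$.

Hence $(g,A_i)\mapsto(Q;g,R,L,Y)$ is a biholomorphic change of coordinates, with $(g,R,L,Y)$ ranging over $T^*G\times T^*N$. Substituting $F=gLV$, the contribution of the pole to $\theta$ on a fibre is
$$\operatorname{tr}(R\,dg\,g^{-1})+\operatorname{res}\operatorname{tr}(YL^{-1}dL)+d\operatorname{res}\operatorname{tr}(Q'\log V_{\rm diag}).\tag{6}$$
We used that $L^{-1}dL$ is strictly lower triangular and that $d\log V_{\rm diag}=O(x)$. The first two terms are the canonical one-forms of $T^*G$ and $T^*N$. The third is exact.

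*Reduction.* We have shown that $P\cong X^\circ\times S$ for a fixed symplectic manifold $S$. The group $G$ acts only on $S$, by $g_i\mapsto hg_i$ and $R_i\mapsto hR_ih^{-1}$. This action is free and proper, and it preserves $\theta$. The vector field $\xi_P$ generated by a matrix $\xi$ satisfies
$$\theta(\xi_P)=\operatorname{tr}(\mu\xi),\qquad \mu=\textstyle\sum_iR_i,\tag{7}$$
so $\mu$ is its moment map. Thus $Z$ is a submanifold and $M\cong X^\circ\times(S/\!/G)$. This proves (a).

By (7), $\theta|_Z$ descends to $M$. So $\omega=-d\theta$ is a closed two-form on $M$ which restricts to the symplectic form on each fibre.

### Step 2. Every base vector has exactly one horizontal lift to $M$

*Uniqueness.* Suppose a horizontal vector $u$ projects to zero. Then $q_u=0$, so $\Omega$ has no poles and is constant. Now (J1) and (J2) say $\delta_uA=[\Omega,A]$ and $\delta_ug_i=\Omega g_i$. Thus $u$ is tangent to a $G$-orbit.

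*Existence.* Fix a point of $Z$ and a tangent vector $\tau$ to the base. They determine $q=\delta_\tau Q-\Lambda\,\delta_\tau a/x$ at each pole. Let $\Omega$ be the sum of the principal parts of the $FqF^{-1}$. Then $s=F^{-1}\Omega F-q$ is regular at each pole.

Choose a curve $t(\varepsilon)$ in the base with velocity $\tau$. Keeping $\Lambda$ fixed, this gives $B(\varepsilon)$ with velocity $Dq$. Choose power series $F(\varepsilon)$ in $z-a(\varepsilon)$, equal to $F$ at $\varepsilon=0$ and with velocity $Fs$. This is possible because $s$ is regular.

Let $g(\varepsilon)$ be the constant term of $F(\varepsilon)$, and let $A_i(\varepsilon)$ be the principal part of
$$F(\varepsilon)B(\varepsilon)F(\varepsilon)^{-1}+F(\varepsilon)'F(\varepsilon)^{-1}.$$
This defines a curve in $P$ through the given point. It lies over $t(\varepsilon)$, because (5) uses only the principal part of (1) and determines $Q$. Let $u$ be its velocity.

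By the computation giving (2), the displayed series has velocity $F(Dq+Ds)F^{-1}=\nabla\Omega$. So $\delta_uA$ and $\nabla\Omega$ have the same principal parts. Both vanish at infinity, so (J1) holds. Since $\nabla\Omega=O(z^{-2})$ at infinity, $\delta_u\mu=0$ and $u$ is tangent to $Z$.

Finally, compare $F(\varepsilon)$ with the series that Lemma 1 attaches to our curve. They agree at $\varepsilon=0$ and have the same constant term for all $\varepsilon$. Hence $\sigma_u=s+O(x)$, which is (J2).

### Step 3. Horizontal vectors lie in the kernel of $\omega$

The pairing $\langle\ ,\ \rangle$ vanishes on two regular series and on two polar series. Since a derivative has no residue, it also satisfies $\langle DU,W\rangle=-\langle U,DW\rangle$.

Let $u$ be horizontal, and let $v$ be **any** tangent vector to $Z$ at the same point. By (3) and (4), $\delta_uB=Dq_u$. Differentiating $\theta=\langle B,F^{-1}dF\rangle$ gives
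$$\begin{aligned}
d\theta(u,v)&=\langle\delta_uB,\sigma_v\rangle-\langle[B,\sigma_u],\sigma_v\rangle-\langle\sigma_u,\delta_vB\rangle\\
&=\langle D(q_u+\sigma_u),\sigma_v\rangle-\langle q_u+\sigma_u,\delta_vB\rangle\\
&=-\langle q_u+\sigma_u,\;D\sigma_v+\delta_vB\rangle=-\langle\Omega,\delta_vA\rangle .
\end{aligned}\tag{8}$$
In the second line we inserted two vanishing terms: $\langle\sigma_u',\sigma_v\rangle$, where both series are regular, and $\langle q_u,\delta_vB\rangle$, where both are polar. The last equality is (4) and (2).

The one-form $\operatorname{tr}(\Omega\,\delta_vA)\,dz$ is rational. It has no pole at infinity, since there $\Omega$ is bounded and $\delta_vA=O(z^{-2})$. So $\langle\Omega,\delta_vA\rangle$ is the sum of all its residues, which is zero.

### Step 4. Conclusion

By Step 2, $H$ is complementary to the fibres. By Step 3, $H\subset\ker\omega$. By Step 1, $\omega$ is nondegenerate on the fibres. Therefore
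$$H=\ker\omega .$$
This kernel has constant rank, so it is a holomorphic subbundle. This proves (b).

If $u_1,u_2$ are horizontal vector fields, Cartan's formula gives
$$\mathcal L_{u_1}\omega=d\,\iota_{u_1}\omega+\iota_{u_1}d\omega=0,\qquad
\iota_{[u_1,u_2]}\omega=\mathcal L_{u_1}\iota_{u_2}\omega-\iota_{u_2}\mathcal L_{u_1}\omega=0 .$$
The second identity says that $H$ is involutive, so the connection is flat by the Frobenius theorem. The first says that the flows of horizontal lifts preserve $\omega$. These flows map fibres to fibres and give the parallel transport, which is therefore symplectic. This proves (c). ∎

## 4. Proof of (d)

This section follows the argument of [JMU]. We use the classical existence theorem on which the definition of monodromy data rests ([S], [BJL]; see also [JMU, §3]).

> Locally on $Z$, a punctured disc about a pole of order $k\ge2$ is covered by $2k-2$ sectors of opening greater than $\pi/(k-1)$ with the following property. On each, given a branch of $\log w$, there is a unique solution $\Phi=\widehat Fe^Qw^\Lambda$ of $\Phi'=A\Phi$ with $\widehat F$ asymptotic to $F$. It is holomorphic in the parameters, and the expansion is locally uniform in them. At a simple pole $F$ converges, locally uniformly in the parameters, and one takes $\Phi=\Psi$.

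The *monodromy data* are the $\Lambda_i$ and the $z$-independent matrices relating the solutions $\Phi$ after continuation along paths. These are the Stokes, connection and monodromy matrices.

Lift the given curve locally to $Z$, and let $u$ be its velocity. Both conditions in (d) imply $\delta_u\Lambda_i=0$, so assume this. By Cauchy's estimates, uniform asymptotic expansions may be differentiated on slightly smaller sectors. Hence
$$\delta_u\Phi\,\Phi^{-1}\sim F(\sigma_u+q_u)F^{-1}.\tag{9}$$

Suppose the monodromy data are constant. Then the functions $\delta_u\Phi\,\Phi^{-1}$ continue to one single-valued holomorphic function $\Omega$ on $\mathbb P^1\setminus\{a_1,\dots,a_m\}$. By (9), $\Omega$ is meromorphic at each $a_i$ and satisfies (4). So $u$ is horizontal.

Conversely, suppose $u$ is horizontal. By (J1), the matrix $K=\Phi^{-1}(\delta_u\Phi-\Omega\Phi)$ is independent of $z$. By (4) and (9), $\Phi K\Phi^{-1}\sim0$. At a simple pole the series converge, so $K=0$. At a higher-order pole we get
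$$K_{\alpha\beta}\,e^{Q_{\alpha\alpha}-Q_{\beta\beta}}\,w^{\Lambda_{\alpha\alpha}-\Lambda_{\beta\beta}}\sim0 .$$
This gives $K_{\alpha\alpha}=0$. For $\alpha\ne\beta$, a sector of opening greater than $\pi/(k-1)$ contains a ray on which the exponential grows faster than any power of $1/w$. So $K_{\alpha\beta}=0$ too.

Thus all the solutions $\Phi$, and their continuations, satisfy the same equation $\delta_u\Phi=\Omega\Phi$. The matrices relating them are therefore constant. ∎
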